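\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{invariant}{Invariant}
\newcommand{\para}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\op}[1]{\textsf{#1}}

\title{Batch-Dynamic Connectivity in Nearly Optimal Work and Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider connectivity queries in an undirected graph that changes by batches of edge
insertions and deletions. De Man, Dhulipala, Karczmarz, {\L}\k{a}cki, Shun and Wang gave a
linear-space parallel algorithm with $O(\log^2 n)$ amortized work per edge and $O(\log^3 n)$
depth per batch. We improve both bounds by nearly a logarithmic factor. Our Las Vegas algorithm
takes $O(\log n(\log\log n)^2)$ expected amortized work per edge and
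$O(\log^2 n(\log\log n)^2)$ depth per batch, and it still uses linear space. The work matches
the best published sequential bound and is within a factor $O((\log\log n)^2)$ of the
cell-probe lower bound.
\end{abstract}

\section{Introduction}

Many dynamic algorithms, for example for clustering and approximate spanning trees, need to
track the connected components of a changing graph. In the batch-dynamic version of this
problem, the graph $G$ is simple, has $n$ fixed vertices and starts with no edges. We write $m$
for its current number of edges. The operations are:
\begin{itemize}
\item $\op{BatchInsert}(E')$ adds a set of edges to $G$.
\item $\op{BatchDelete}(E')$ removes a set of edges from $G$.
\item $\op{Connected}(u,v)$ reports whether $G$ has a path from $u$ to $v$.
\end{itemize}

The sequential problem is understood up to small factors. Holm, de Lichtenberg and
Thorup~\cite{HDT} obtained $O(\log^2 n)$ amortized update time (the \emph{HDT algorithm}).
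Thorup's \emph{cluster forest}~\cite{Thorup} made the space linear, and
Wulff-Nilsen~\cite{WN} saved a further factor $\log\log n$ in time. Randomization helps much
more. Building on~\cite{Thorup}, Huang, Huang, Kopelowitz, Pettie and Thorup~\cite{HHKPT}
reached $O(\log n(\log\log n)^2)$ expected amortized time. P\u{a}tra\c{s}cu and
Demaine~\cite{PD} proved that updates or queries must take $\Omega(\log n)$ amortized time.

Parallel algorithms have stayed at the HDT bound. Acar, Anderson, Blelloch and
Dhulipala~\cite{AABD} parallelized HDT with $O(\log^3 n)$ depth and $O(n\log n+m)$ space. Their
work per edge is $O(\log n\log(1+n/\Delta))$, where $\Delta$ is the average size of a deletion
batch. De Man et al.~\cite{DDKLSW} introduced the blocked cluster forest, which has the same
depth, $O(\log^2 n)$ work per edge and linear space. Logarithmic work is known when $G$ is a
forest~\cite{TDB,DD}. Recent results on sketches~\cite{Sketch} and on worst-case update
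time~\cite{MPY} pursue other guarantees and do not lower these work bounds. This leaves a
natural question: \textbf{\emph{can a batch-dynamic algorithm with polylogarithmic depth do
nearly optimal work?}}

We show that it can, and that it needs neither more space nor more depth. The precise
statement is Theorem~\ref{thm:main}.

\begin{center}\small
\begin{tabular}{llll}
\hline
 & Amortized work per edge & Depth per batch & Space\\
\hline
Acar et al.~\cite{AABD} & $O(\log n\log(1+n/\Delta))$ & $O(\log^3 n)$ & $O(n\log n+m)$\\
De Man et al.~\cite{DDKLSW} & $O(\log^2 n)$ & $O(\log^3 n)$ & $O(n+m)$\\
This paper & $O(\log n(\log\log n)^2)$ & $O(\log^2 n(\log\log n)^2)$ & $O(n+m)$\\
\hline
\end{tabular}
\end{center}

Our search for replacement edges is randomized, unlike that of~\cite{DDKLSW}. The work bound
of~\cite{AABD} remains competitive for very large batches, namely when
$\log(n/\Delta)=O((\log\log n)^2)$, and their insertions have depth $O(\log n)$.

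\section{Preliminaries}

Let $L=\lceil\log_2 n\rceil$ and $\lambda=\lceil\log_2(L+2)\rceil$. We assume that $n$ exceeds
a suitable constant.

\para{Model}
We measure work and depth on an arbitrary-write CRCW PRAM with $\Theta(\log n)$-bit words.
(The analysis in~\cite{DDKLSW} uses multiway forks together with CRCW primitives.) An event
holds \emph{whp} if it fails with probability $n^{-c}$, for any chosen constant $c$. Unless we
say otherwise, work bounds are expected and amortized, and depth bounds hold whp.

\para{Primitives}
We use the following known results on inputs of size $r\le n^{O(1)}$.
\begin{itemize}
\item Prefix sums, list ranking, subtree sums, semisorting~\cite{GSSB}, batched dictionary
operations~\cite{GMV} and spanning forests~\cite{Gazit} take $O(r)$ work and $O(L)$ depth.
\item Maxima, and prefix sums approximated within a constant factor~\cite{GZ}, take $O(r)$ work
and $O(\lambda)$ depth. Approximate prefix sums suffice to allocate processors and memory.
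\item Sorting $O(L)$-bit integers takes $O(r\lambda)$ work and $O(L\lambda)$ depth. This uses
$O(\lambda)$ rounds of range reduction~\cite{Bhatt,MV}, each implemented by a semisort.
\item On linear or cyclic sequences, a batch of $r$ splits, joins, representative queries or
aggregate queries takes $O(r\log(2+N/r))$ work and $O(L)$ depth, where $N$ is the total length
of the sequences involved~\cite{TDB}. With lengths as aggregates, a sequence can also be listed
in linear work and $O(L)$ depth.
\end{itemize}

\para{Definitions}
Every edge has a \emph{level} in $\{1,\dots,L\}$, and $G_i$ is the spanning subgraph formed by
the edges of level at most $i$. To \emph{push} an edge is to lower its level. We keep a forest
$F\subseteq G$ of \emph{tree edges}.

\begin{invariant}[Forest Invariant]\label{inv:forest}
For every $i$, the graphs $F\cap G_i$ and $G_i$ have the same components.
\end{invariant}

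\para{Cluster Forest}
A \emph{cluster} is the vertex set $C$ of a component of some $G_i$, $i\ge0$. Its level
$\ell(C)$ is the least such $i$. Ordered by inclusion, the clusters form the \emph{cluster
forest}, which has $O(n)$ nodes. We add a root of level $L+1$ above all components. We also add
the two \emph{endpoints} of every edge, as leaves of level $-1$ below their vertices. The two
endpoints are each other's \emph{mates}. Every node points directly to its parent, and every
cluster stores its size. A query follows parent pointers from its two vertices and takes $O(L)$
time.

\section{Technical Overview}

An edge can be pushed $L$ times. We may therefore spend $O(\lambda^2)$ work on each push and
$O(L\lambda^2)$ additional work on each update. There are three obstacles.

\para{Handling an Edge in $O(\lambda^2)$ Work}
We cannot afford to walk between a cluster and its leaves. We adopt the remedies of
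Thorup~\cite{Thorup} and Huang et al.~\cite{HHKPT}: shortcuts shared among levels, packed
approximate counters, buffered local trees, and counters that ignore recently pushed edges. We
rebuild these tools so that they accept batches, have low depth and fit in linear space. The
key is a lower bound on cluster sizes. It makes large clusters rare, and it ensures that two
local trees never have to be merged. De Man et al.~\cite{DDKLSW} derive the latter property
from their blocked invariant. Our invariant is simpler to restore and needs no downward sweep.

\para{Finding the Small Sides}
Deletions break the spanning tree of a cluster into parts. We must list the small parts without
paying for the large one, and the parts may be long paths. Euler tours~\cite{HK} give low depth
but cost $O(L)$ per change. We store each tour in two tiers and show that, when a cluster is
split, every change to the expensive tier can be charged to an edge outside the large part.

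\para{Sampling for Many Parts at Once}
As in~\cite{HT,HHKPT}, we sample edges before scanning them, to learn whether pushes will pay
for the scan. With many parts, the natural approach uses $\Theta(\log n)$ rounds of
Bor\r{u}vka-style merging per level, as in~\cite{AABD}. This would give no gain in depth. We
stop after $\lambda$ rounds. By then so few sets remain that each can draw $\Theta(\log n)$
samples, in the spirit of random $k$-out contraction~\cite{HKTZZ}. One such round need not find
all connections. We prove that it nevertheless lets us pay for scanning everything outside one
large set.

\section{The Tight Cluster Forest}

We strengthen the size invariant of HDT as follows.

\begin{invariant}[Tight Size Invariant]\label{inv:size}
If an edge has level $i$, then its component in $G_i$ has more than $2^{i-1}$ and at most $2^i$
vertices.
\end{invariant}

\begin{lemma}\label{lem:tight}
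Every cluster $C$ has level $\lceil\log_2|C|\rceil$. There are at most $n/2^{i-1}$ clusters of
level $i$. Among disjoint clusters of total size at most $2^j$, at most one has level $j$.
\end{lemma}
\begin{proof}
A cluster of level $i\ge1$ contains an edge of level $i$, so its size lies in $(2^{i-1},2^i]$.
The same range is correct for $i=0$. All three claims follow.
\end{proof}

A node is \emph{small} if its level is at most $4\lambda$, and \emph{big} otherwise. By
Lemma~\ref{lem:tight} there are $O(n/L^4)$ big nodes.

\para{Colors}
The \emph{color} of an endpoint consists of the level of its edge and a type, tree or non-tree.
There are $O(L)$ colors. Each endpoint is also \emph{counted} or \emph{uncounted}, and only
counted endpoints can be sampled. These are the primary and secondary endpoints
of~\cite{HHKPT}. New endpoints are uncounted.

\para{Interface}
A node is \emph{open} while its set of children may change, and \emph{closed} otherwise. The
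root is always open, the leaves are always closed, and the parent of an open node is open.
Let $P$ be an open node of level $i$ whose children are closed. Let $X$ be a child of $P$ and
$c$ a color of level $i$.
\begin{itemize}
\item $\op{Scan}(X,c)$ lists the endpoints of color $c$ below $X$.
\item $\op{Estimate}(X,c)$ returns the number of counted ones, within a factor $1\pm o(1)$.
\item $\op{Sample}(X,c)$ returns a random counted one, uniform within a factor $1\pm o(1)$.
\item $\op{Merge}(S)$ takes a set $S$ of children of $P$ with total size $s\le 2^{i-1}$ and
replaces them by one child of level $j=\lceil\log_2 s\rceil$. If a member of $S$ has level $j$,
it is called the \emph{host}, and the other members become its children. Otherwise all members
become children of a new node.
\item $\op{PushDown}(X,c,Z)$ takes a subset $Z$ of the endpoints of color $c$ below $X$. Those
in $Z$ get level $\ell(X)$ and become uncounted. The others become counted. For each endpoint
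in $Z$, the operation reports the child of $X$ above it.
\end{itemize}

\para{Passes}
All changes are made in \emph{passes}. A pass has a set of \emph{active} vertices, and a
cluster is \emph{fresh} if it contains one. The pass opens all fresh clusters from the top
down, and then adds or removes endpoints at active vertices. It continues with \emph{stages}
$i=0,\dots,L+1$. In stage $i$, each open node $P$ of level $i$ may do the following, in order.
\begin{enumerate}
\item Scan and sample colors of level $i$ below its children.
\item Merge disjoint sets of children, each containing a fresh child.
\item Call \op{PushDown} on its children.
\item Hand to its parent some children that have no endpoint of level $i$ below them.
\end{enumerate}
Unless $P$ is the root, it is then deleted if it has no vertices left, and closed otherwise. In
the latter case it must still be fresh. Throughout a pass, an endpoint whose edge has level $i$
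has an ancestor of level $i$.

\section{Parallelizing the Cluster Forest Operations}

This section states the three data structure lemmas. Their proofs are in
Appendix~\ref{app:ds}.

\subsection{Batch-Dynamic Local Trees}

Every cluster keeps its children in a \emph{local tree}. Each child has a \emph{weight vector},
which says for each color whether the child is \emph{present}. If it is, the vector also gives
a weight, which is either zero or a number in $[1/2,n^3]$.

\begin{lemma}\label{lem:local}
Local trees support the following operations, with relative error $O(L^{-3})$ in sums and
probabilities.
\begin{enumerate}
\item[(a)] Insert a child, delete it, or replace its vector, in $O(\lambda^2)$ work. If the
parent is small and is not a vertex, changing one entry takes $O(\lambda)$ work. A batch of
updates has depth $O(L)$.
\item[(b)] In $O(\lambda)$ time, return the sum of the weight vectors, sample a child in
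proportion to its weight in a color, or estimate within a factor $2$ how many children are
present in a color.
\item[(c)] List the children present in a color, in $O(\lambda)$ work each and $O(\lambda)$
depth.
\end{enumerate}
\end{lemma}

\subsection{Searching for and Pushing Down Edges}

\begin{lemma}\label{lem:ops}
Consider a pass with $k$ active vertices. Suppose that each call $\op{Scan}(X,c)$ is made
$O(1)$ times, and is followed in its stage by a \op{PushDown} for color $c$ on the child that
then contains $X$. Then:
\begin{enumerate}
\item[(a)] The pass takes $O(kL\lambda^2)$ work, plus the costs in (b)--(d).
\item[(b)] Merging or handing over children takes $O(\lambda^2)$ work per child.
\item[(c)] \op{Scan} and \op{PushDown} take $O((z+1)\lambda^2)$ work, where $z$ is the number
of endpoints of color $c$ below $X$.
\item[(d)] \op{Estimate} takes $O(1)$ time, and \op{Sample} takes $O(L\lambda)$ time.
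\end{enumerate}
Opening or closing the nodes of one level has depth $O(L\lambda^2)$. So does a batch of calls
of one kind within a stage. The structure uses $O(n+m)$ words.
\end{lemma}

\subsection{Splitting a Cluster}\label{sec:parts}

Consider a pass that deletes edges, whose active vertices are the ends of those edges. Let $P$
be an open cluster of level $i\ge1$ at the start of stage $i$. Before the pass, its tree edges
of level $i$ formed a tree on its children. Since then, some of these edges have been deleted.
Also, each fresh child has been replaced by a \emph{family} of one or more fresh children that
partition it, as Section~\ref{sec:delete} will ensure.

The surviving edges form a forest on the current children, and we call its components
\emph{parts}. Members of one family lie in different parts, since a path between them would
give a cycle in the old tree. Every part contains a fresh child, since the old tree was
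connected. A set of vertices of $P$ is \emph{heavy} if its size exceeds $2^{i-1}$, and
\emph{light} otherwise. Two heavy sets cannot be disjoint.

\begin{lemma}\label{lem:parts}
Let $k_P$ be the number of endpoints of deleted edges at vertices of $P$. Let $t_P$ be the
number of tree edges of level $i$ in light parts. The children in each light part can be listed
in $O((k_P+t_P)\lambda^2)$ total work and $O(L\lambda^2)$ depth, provided that these $t_P$
edges are pushed in this stage. The supporting structure uses $O(n)$ words, and it takes
$O(\lambda)$ work to enter a tree edge into it.
\end{lemma}

\section{Parallel Batch-Dynamic Updates}

\subsection{Batch Insertion}

Find the components of the ends of the new edges. Compute a spanning forest of the new edges on
these components, and add it to $F$. Then run a pass that adds the new endpoints with the
temporary level $L+1$. Stages $0,\dots,L$ only close nodes. In stage $L+1$, consider each
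component of the new graph that contains a new edge. Merge the old components inside it, and
push all its new edges to the level of the resulting node. Both invariants hold afterwards.

\subsection{Batch Deletion}\label{sec:delete}

Run a pass that removes the endpoints of the deleted edges. Stage $0$ closes the active
vertices. We describe stage $i\in\{1,\dots,L\}$ at one open cluster $P$; all such clusters are
processed in parallel. In this description, all edges are edges of $P$ of level $i$. All
samples and scans use the non-tree color of that level.

\para{Step 1: Finding the Parts}
Apply Lemma~\ref{lem:parts}. The heavy part, if there is one, becomes the \emph{core}. A
\emph{team} is a union of parts. Each light part starts as a \emph{live} team.

\para{Step 2: Cheap Sampling Rounds}
An endpoint in a live team \emph{escapes} if its mate is in the core or in another live team.
This can be checked in $O(L)$ time with parent pointers. Let $a$ be a large constant. We
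\emph{test} a live team with the two-stage procedure of~\cite{HHKPT}. Let $\tilde x$ be the
estimated number of counted endpoints in the team.
\begin{enumerate}
\item[(T1)] If $\tilde x\le L$, fail.
\item[(T2)] Draw $a\lambda$ samples. If one of them escapes, return its edge.
\item[(T3)] If $\tilde x\le L^2$, fail.
\item[(T4)] Draw $aL$ samples. If at least a quarter escape, return the edge of one that does.
Otherwise fail.
\end{enumerate}
To sample from a team, choose one of its children in proportion to \op{Estimate} and call
\op{Sample}.

Perform $\lambda$ rounds. In each round, test all live teams simultaneously. The returned edges
define a graph on these teams and the core. The teams that failed now \emph{retire}, and they
never change again. In each component of the graph, unite all members that did not retire. The
union is the core if it is heavy, and a live team otherwise. A team need not be connected by
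its own edges, since the connection may run through retired teams.

\para{Step 3: One Expensive Round}
Each team that is still live draws $aL$ samples. Unite live teams and the core along all
sampled edges that do not end in a retired team. We call the resulting sets \emph{final teams}.
The heavy final team, if there is one, is the core. A final team is \emph{large} if it has more
than $2^{i-3}$ vertices.

\para{Step 4: Scanning}
Scan every child outside the core. If the mate of a scanned endpoint is not scanned, it lies in
the core. The core is connected through tree edges and sampled edges, and every edge that we
have not seen has both ends in it. We can therefore compute the components of $G_i$ inside $P$.

\para{Step 5: Choosing the Edges to Push}
Arrange the final teams that are not large in a row. Put a team in \emph{bin}
$\lfloor s/2^{i-3}\rfloor$, where $s$ is the total size of the teams before it. There are eight
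bins, some possibly empty, and each has fewer than $2^{i-2}$ vertices. Choose the two bins
whose union contains the most non-tree edges. We push
\begin{enumerate}
\item[(i)] all tree edges of light parts,
\item[(ii)] all edges inside a retired team, or inside a final team other than the core,
\item[(iii)] all edges inside the union of the two chosen bins, and
\item[(iv)] all edges of light components of $G_i$.
\end{enumerate}
The pushed edges connect the children in light parts into \emph{groups}. Compute a spanning
forest of the pushed edges on the parts. Extend it by scanned and sampled edges until it spans
every component, and add it to $F$.

\para{Step 6: Restructuring}
Merge each group and call \op{PushDown} on it for the tree color. If the group lies outside the
core, also call \op{PushDown} for the non-tree color. Each light component is now a single
child, which $P$ hands to its parent. The heavy component, if there is one, stays in $P$. These
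components are the family that replaces $P$. They are fresh because each contains a part.

New tree edges keep the non-tree type until the pass ends. This is harmless, because later
stages scan only higher levels. A second pass, whose stages only close nodes, then replaces
their endpoints by endpoints of the tree type.

\para{Cost Analysis}
The next lemma shows that pushes and new tree edges pay for the search. We prove it, and the
theorem after it, in Appendix~\ref{app:analysis}.

\begin{lemma}\label{lem:search}
Fix the state at the start of stage $i$. Let $\mu$ be the number of parts of $P$ minus the
number of components of $G_i$ in $P$. Suppose that Step~4 scans $x$ counted and $u$ uncounted
endpoints, and that Step~5 pushes $p$ non-tree edges. Then
\[
\mathbb E[x]=O\big(\mathbb E[p+u]+\mu L\big),
\]
and the expected number of samples is $O\big(\lambda(\mu+\mathbb E[x]/L)\big)$.
\end{lemma}

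\begin{theorem}\label{thm:main}
There is a Las Vegas data structure for batch-dynamic connectivity with the following
guarantees. After $O(n)$ initialization work, any sequence of batches with at most $K$ edge
updates in total takes $O(K\log n(\log\log n)^2)$ expected work. Whp, each batch has depth
$O(\log^2 n(\log\log n)^2)$ and the space is $O(n+m)$ words. Queries are read-only and take
$O(\log n)$ worst-case time. The structure maintains a spanning forest, and the updates may
depend on this forest.
\end{theorem}

\section{Conclusion}

Batch-dynamic connectivity can be solved in linear space and polylogarithmic depth with the
work of the fastest published sequential algorithm. The ideal result would have $O(\log n)$
work per edge and $O(\log n)$ depth, and we do not reach it. Our work is larger by a factor
$(\log\log n)^2$. Our depth is larger mainly because the levels are processed one after
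another. It would also be interesting to obtain these bounds without randomization.

\begin{thebibliography}{99}\small
\bibitem{AABD} U. A. Acar, D. Anderson, G. E. Blelloch, L. Dhulipala. Parallel batch-dynamic
graph connectivity. SPAA 2019.
\bibitem{BBPV} D. Belazzougui, P. Boldi, R. Pagh, S. Vigna. Monotone minimal perfect hashing:
searching a sorted table with $O(1)$ accesses. SODA 2009.
\bibitem{Bhatt} P. C. P. Bhatt, K. Diks, T. Hagerup, V. C. Prasad, T. Radzik, S. Saxena.
Improved deterministic parallel integer sorting. Inf. Comput., 1991.
\bibitem{BFS} G. E. Blelloch, D. Ferizovic, Y. Sun. Joinable parallel balanced binary trees.
ACM Trans. Parallel Comput., 2022.
\bibitem{DD} Q. De Man, L. Dhulipala. Fast and theoretically-efficient batch-parallel link-cut
trees, Euler tour trees, and treaps. SPAA 2026.
\bibitem{DDKLSW} Q. De Man, L. Dhulipala, A. Karczmarz, J. {\L}\k{a}cki, J. Shun, Z. Wang.
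Towards scalable and practical batch-dynamic connectivity. PVLDB 18(3):889--901.
arXiv:2411.11781.
\bibitem{Sketch} Q. De Man, Q. Jafri, D. Delayo, E. T. West, M. A. Bender, D. Tench. Fast and
compact sketch-based dynamic connectivity. arXiv:2509.14433.
\bibitem{ES} S. Even, Y. Shiloach. An on-line edge-deletion problem. J. ACM, 1981.
\bibitem{Gazit} H. Gazit. An optimal randomized parallel algorithm for finding connected
components in a graph. SIAM J. Comput., 1991.
\bibitem{GMV} J. Gil, Y. Matias, U. Vishkin. Towards a theory of nearly constant time parallel
algorithms. FOCS 1991.
\bibitem{GZ} T. Goldberg, U. Zwick. Optimal deterministic approximate parallel prefix sums and
their applications. ISTCS 1995.
\bibitem{GSSB} Y. Gu, J. Shun, Y. Sun, G. E. Blelloch. A top-down parallel semisort. SPAA 2015.
\bibitem{HK} M. R. Henzinger, V. King. Randomized fully dynamic graph algorithms with
polylogarithmic time per operation. J. ACM, 1999.
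\bibitem{HT} M. R. Henzinger, M. Thorup. Sampling to provide or to bound: with applications to
fully dynamic graph algorithms. Random Struct. Algorithms, 1997.
\bibitem{HDT} J. Holm, K. de Lichtenberg, M. Thorup. Poly-logarithmic deterministic
fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity.
J. ACM, 2001.
\bibitem{HKTZZ} J. Holm, V. King, M. Thorup, O. Zamir, U. Zwick. Random $k$-out subgraph leaves
only $O(n/k)$ inter-component edges. FOCS 2019.
\bibitem{HHKPT} S.-E. Huang, D. Huang, T. Kopelowitz, S. Pettie, M. Thorup. Fully dynamic
connectivity in $O(\log n(\log\log n)^2)$ amortized expected time. TheoretiCS, 2023.
\bibitem{MV} Y. Matias, U. Vishkin. On parallel hashing and integer sorting. J. Algorithms,
1991.
\bibitem{MPY} S. Meierhans, M. Probst Gutenberg, Y.-C. Yeh. Dynamic connectivity, minimum
spanning tree, and 2-edge connectivity with polylogarithmic worst-case update time.
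arXiv:2610.00491.
\bibitem{PD} M. P\u{a}tra\c{s}cu, E. D. Demaine. Logarithmic lower bounds in the cell-probe
model. SIAM J. Comput., 2006.
\bibitem{Thorup} M. Thorup. Near-optimal fully-dynamic graph connectivity. STOC 2000.
\bibitem{TDB} T. Tseng, L. Dhulipala, G. E. Blelloch. Batch-parallel Euler tour trees.
ALENEX 2019.
\bibitem{WN} C. Wulff-Nilsen. Faster deterministic fully-dynamic graph connectivity. SODA 2013.
\end{thebibliography}

\appendix
\section{Proofs of the Data Structure Lemmas}\label{app:ds}

\subsection{Local Trees}

\para{Vectors}
A vector has an optional entry of $O(\lambda)$ bits for each color. Weights are floating-point
numbers with $4\lambda$-bit mantissas. Hence only $O(L^5)$ weights occur, and an addition has
relative error $O(L^{-4})$.

For some $\kappa=\Theta(L/\lambda)$, a vector with at most $\kappa$ entries fits in one word as
a list. A vector with more entries is stored \emph{densely}, as an array of $O(\lambda)$ words.
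It becomes a list again when it drops to $\kappa/2$ entries. We use lookup tables of size
$O(n)$. Accessing one entry then takes $O(1)$ amortized time. An entrywise operation, which we
call a \emph{vector operation}, takes $O(\lambda)$ time.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $b=L^8$. The children are divided into \emph{blocks}: one \emph{buffer} with fewer than $b$
children, and some \emph{frozen} blocks with between $b/2$ and $b$ children. Each block is a
balanced binary tree of height $O(\lambda)$. For each color, a node of this tree stores the
number of present children below it and their total weight. A batch of $r$ updates to a block
recomputes $O(r\lambda)$ nodes and has depth $\lambda^{O(1)}$~\cite{BFS}, so it takes
$O(r\lambda^2)$ work.

Insertions go to the buffer, from which we cut off frozen blocks of size $b$ whenever possible.
A vector is replaced by a deletion and an insertion. When a frozen block has lost half its
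children, we reinsert the others and charge this to the deletions. A small cluster that is not
a vertex has $O(L^4)$ children, so it has only a buffer. There we change a single entry in
place, along one tree path, in $O(\lambda)$ work.

For each color, a frozen block \emph{publishes} two values. The first is its number of present
children, rounded up to a power of two if it is positive. The second is the least total weight
it has computed so far. A frozen block only loses children, so this weight has relative error
$O(\lambda L^{-4})$. Published values never increase. They therefore change $O(L^6)$ times in
the life of the block, and a vector operation detects the changes.

For each color we keep an array of the frozen blocks in which it is present, and the sum of
their published counts. We also divide these blocks into buckets by published weight. Each
bucket is an array, and a balanced tree over the $O(L^5)$ nonempty buckets stores their total
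weights. The totals of all colors are collected in one vector. A change of a published value
takes $O(L)$ work. All changes thus cost $O(L^7)$ per block, which its $b$ insertions pay for.
Batches are applied with semisorting and prefix sums in $O(L)$ depth. This proves (a).

For (b), combine the values of the buffer with the frozen totals. To sample, first choose
between the buffer and the frozen blocks by weight. In the second case, choose a bucket by
weight and a uniform block in it. Then descend in the block by weight. The accumulated error is
$O(\lambda L^{-4})=O(L^{-3})$. For (c), descend in parallel in the buffer and in every frozen
block where the color is present, using the stored counts to allocate the output.
\end{proof}

\subsection{Chains and Shortcuts}

This subsection and the next two prove Lemma~\ref{lem:ops}.

\para{Chains}
For a color $c$ of level $i$, let $T_c$ consist of the endpoints of color $c$ and their
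ancestors of level less than $i$. We partition the closed nodes of $T_c$ into vertical paths
called \emph{chains}. Every node of a chain, other than its bottom, has exactly one child in
$T_c$. Every small node is a chain by itself.

Each chain has a weight, which estimates the number of counted endpoints of color $c$ below it.
The weight vector of a node lists the chains of which it is the top. Hence the local tree of
the bottom of a chain shows all its children in $T_c$. The same holds for an open node.

Chains need not be maximal. A closed node is a \emph{break} of color $c$ if it belongs to
$T_c$, has exactly one child in $T_c$, and this child is big and lies in a different chain.
Suppose that a subtree has $z$ endpoints and $\beta$ breaks of color $c$. The bottom of a big
chain has two or more children in $T_c$, or one small child in $T_c$, or is a break. So the
subtree has
\begin{equation}\label{eq:chains}
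\text{at most $2z+\beta$ big chains and $O(z\lambda)$ small ones.}
\end{equation}

\para{Shortcuts}
The \emph{priority} $\pi(v)$ of a big node $v$ with parent $v'$ is the largest number of
trailing binary zeros of an integer in $[\ell(v),\ell(v'))$. Thus $0\le\pi(v)<\lambda$. In any
interval of positive integers, exactly one has the most trailing zeros. So every vertical path
of big nodes has a unique node of highest priority.

A \emph{shortcut} is a vertical path of big nodes, with at least one edge, whose inner nodes
all have lower priority than both ends. It is \emph{long} if it has an inner node. A long
shortcut splits at its highest-priority inner node into two shortcuts, its \emph{halves}.
Repeated splitting reaches single edges after at most $\lambda$ steps.

The \emph{stops} of a chain are its top, its bottom, and each inner node whose priority exceeds
that of all inner nodes above it, or that of all inner nodes below it. A chain has $O(\lambda)$
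stops. The path between two consecutive stops is a shortcut, and we say that the chain
\emph{uses} it. The first and last inner nodes are always stops. So a long shortcut used by a
chain contains neither its top nor its bottom.

A shortcut is stored once, as long as it is used by a chain or is a half of a stored shortcut.
It has a reference count and pointers to its ends and halves. At most $O(L\lambda)$ stored
shortcuts start at a given node. We keep them in a search tree keyed by their lower end, and
give them local indices of $O(\lambda)$ bits. Finding, creating or deleting one takes
$O(\lambda)$ time.

Each node also has a \emph{stop vector}. For each color in which the node is a stop, this
vector holds the weight of the chain. It also holds the index of the shortcut to the next stop
below, or a flag if the node is the bottom.

\begin{lemma}\label{lem:cut}
Two chains joined by an edge can be concatenated, and a chain can be cut at an edge, in
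$O(\lambda^2)$ time. This creates $O(\lambda)$ shortcuts, of which at most one is a single
edge.
\end{lemma}
\begin{proof}
Every stop of the concatenation is a stop of one of the two chains. Add the joining edge as a
shortcut. Then repeatedly take the superfluous stop of least priority. Its two neighboring
stops have higher priority, so its two shortcuts are the halves of a longer one, which replaces
them. This takes $O(\lambda)$ steps. A cut reverses these steps: it splits long shortcuts as
long as they contain an end of the cut edge.
\end{proof}

When a shortcut is created, we give it $O(\lambda)$ credits if it is long and $O(\lambda^2)$
credits otherwise. The credits are spent when it is deleted.

\subsection{Opening, Closing and Merging}

\para{Opening a Node}
Let $v$ be a closed node with an open parent. It is the top of all its chains, and we remove it
from them. Every shortcut starting at $v$ is a single edge $(v,w)$. For each such edge, add the
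colors that use it to the weight vector of $w$, by one local tree update. Next, while a long
shortcut starts at $w$, take the longest one and replace it by its halves in all colors that
use it. Each replacement takes $O(1)$ vector operations. By the proof of Lemma~\ref{lem:cut},
the shortened chains now have the correct stops. Finally, clear the vectors of $v$.

Afterwards $v$ lies in no chain, and each child of $v$ is the top of all its chains. So every
shortcut we processed is deleted, and its credits pay for the processing. The amortized work is
$O(\lambda^2)$. Each of the $O(L)$ chains through $v$ contributes one edge and $O(\lambda)$
long shortcuts, so the depth is $O(L\lambda^2)$.

\para{Closing a Node}
Let $v$ be a fresh open node whose children are closed. Unless $v$ is a vertex, it
\emph{designates} one fresh child $w$. Only colors of level greater than $\ell(v)$ matter. If
$w$ exists and is big, let $M$ be the set of colors in which $w$ is the only present child. We
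find $M$ by removing $w$ from the local tree and reading the sum. Otherwise let $M$ be empty.

For each present color outside $M$, the node $v$ becomes a chain by itself, with the weight
reported by its local tree. For each color in $M$, we extend the chain of $w$ up to $v$, and
move its entry from the weight vector of $w$ to that of $v$.

All the extensions have to be done together. For this purpose we treat each maximal path of big
nodes linked by designation as a chain in one extra color, called its \emph{guide}. Guides
appear only in stop vectors and are erased when the pass ends. They are extended and opened
like other chains.

We claim that for every color in $M$, the chain starting at $w$ is an initial segment of the
guide starting at $w$. The node $w$ was closed during this pass, and opening and closing
preserve the claim. It remains to see that \op{PushDown} does not interfere. A \op{PushDown} in
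stage $i$ changes only colors $c$ of level at most $i$. A node closed after it either has level
at least $i$, or is the child of a node of level greater than $i$. Such a node is not in $T_c$,
because every endpoint of color $c$ has an ancestor whose level is that of $c$. This proves the
claim.

Let $a_1,a_2,\dots$ be the stops of the guide below $w$. Add the edge $(v,w)$ to the guide and
to all colors in $M$. Then consider $t=1,2,\dots$, as long as $a_{t+1}$ exists and
$\pi(a_t)<\min\{\pi(w),\pi(a_{t+1})\}$. In every extended chain that uses both $(w,a_t)$ and
$(a_t,a_{t+1})$ and does not end at $a_{t+1}$, replace these two shortcuts by $(w,a_{t+1})$.

An old stop is superfluous exactly when its priority is lower than both that of $w$ and that of
some inner node below it. By the claim, the loop removes exactly these stops. It has
$O(\lambda)$ iterations, each with $O(1)$ vector operations. So closing takes $O(\lambda^2)$
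work, including credits.

\para{Merging}
By Lemma~\ref{lem:tight}, a merge has at most one host. Open the host, or create a new open
node. Move the other members into it and close it. The moved nodes are tops of all their
chains, so no chain and no priority of an inner node changes. The same is true when a child is
handed to the next open ancestor. Each move takes two local tree updates, which proves (b).
There are $O(k)$ openings and closings per level, for $O(kL\lambda^2)$ work in total.

\para{Counting Breaks}
Opening creates no break, and we will see that \op{PushDown} creates none. So breaks arise only
when fresh nodes are closed. If a fresh node is a break of color $c$, then its designated child
is not in $T_c$, since otherwise the chain would have been extended.

Designation divides the closed fresh nodes into at most $k$ paths, each ending at an active
vertex. Each path has at most one node that is in $T_c$ while its designated child is not.
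Hence, at any time, each color has at most $k$ breaks at fresh nodes. When the pass ends, we
give $O(\lambda^2)$ credits to each of these $O(kL)$ breaks. Thus every break at a node that is
not fresh carries credits.

\subsection{Scanning, Sampling and Pushing Down}

\para{Scanning}
A scan proceeds in $O(L)$ rounds. In each round it follows the current chains to their bottoms,
and lists the children present there. A round has depth $O(\lambda)$, and each chain takes
$O(\lambda)$ work. By~\eqref{eq:chains}, the work is $O((z+\beta+1)\lambda^2)$.

\para{Sampling}
Let $\epsilon=O(L^{-3})$ be the error in Lemma~\ref{lem:local}. If the bottom of a chain has
level $\ell$, its weight is accurate within a factor $(1+\epsilon)^{\ell+2}$. Indeed, a new
weight is either the sum reported by a local tree or, in \op{PushDown}, a rounded exact count.
Extending or shortening a chain at the top preserves the bound, and so does cutting it. Thus
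all weights have relative error $O(L^{-2})$.

\op{Estimate} reads the weight of $X$. \op{Sample} alternately follows a chain to its bottom
and samples a child, which takes $O(L\lambda)$ time. Each of its $O(L)$ choices has relative
error $O(L^{-2})$, so the total relative error is $O(1/L)$. This proves (d).

\para{Finding Exits}
Consider $\op{PushDown}(X,c,Z)$. Let $j=\ell(X)$, and let $c'$ be the color that the endpoints
in $Z$ will receive. The \emph{exit} of $y\in Z$ is its lowest ancestor in $T_{c'}$, or $X$ if
there is none.

First scan color $c$. While descending, keep a persistent search tree of the big stops on the
current path, keyed by level. This takes $O(\lambda^2)$ work per big chain and $O(L\lambda^2)$
depth. For $y\in Z$ and $0\le f<j$, let $A(f)$ be the highest ancestor of $y$ of level at most
$f$. We can find $A(f)$ in $O(\lambda)$ time. For big nodes, search this tree and then descend
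through halves. For small nodes, follow parent pointers from $y$. In particular, $A(j-1)$ is
the child that \op{PushDown} must report.

The following search adapts the fat binary search of Belazzougui et al.~\cite{BBPV}.

\begin{lemma}\label{lem:exit}
The exit of $y$ can be found in $O(\lambda^2)$ time.
\end{lemma}
\begin{proof}
If the vertex of $y$ is in $T_{c'}$, it is the exit. Otherwise run a binary search over
$1,\dots,2^\lambda-1$, with a variable $b$ that is initially $j$. Suppose that the search
visits $f$. If $f<j$ and $A(f)$ is a stop of color $c'$, we \emph{discover} its chain: we
follow it to its bottom and replace $b$ by the minimum of $b$ and the level of the bottom. The
search continues with smaller values if $b\le f$, and with larger values otherwise.

Let $C_1,\dots,C_r$ be the chains of color $c'$ that meet the path from $X$ to $y$, from top to
bottom. All but $C_r$ lie entirely on this path. If $r=0$, nothing is discovered and the exit
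is $X$. Otherwise we claim that $C_r$ is discovered. Suppose that it is not, and let $h\ge2$ be
the level of the parent of its top. Then $b\ge h$ throughout.

Consider a visited value $f$ with $h\le f<j$. Then $A(f)$ lies in some $C_q$ with $q<r$. If
$A(f)$ is the top or bottom of $C_q$, this chain is discovered. Otherwise consider the values
$f'$ for which $A(f')$ is an inner node of $C_q$. They form an interval containing $f$. Let
$f^*$ be the value in this interval with the most trailing zeros. The binary search visits
$f^*$ no later than $f$. The node $A(f^*)$ is the inner node of highest priority, so it is a
stop and $C_q$ is discovered. In both cases $b\le f$. The same inequality is trivial for
$f\ge j$.

Hence the search moves to smaller values exactly when $f\ge h$. It therefore visits $h-1$. But
$A(h-1)$ is the top of $C_r$, which is a stop. This is a contradiction.

So the lowest stop that we discover is an ancestor of $y$ in $C_r$. Follow the stops of $C_r$
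downward while they are ancestors of $y$, and then bisect the next shortcut through its halves.
A node $v$ is an ancestor of $y$ exactly when $A(\ell(v))=v$. In total there are $O(\lambda)$
steps of $O(\lambda)$ time each.
\end{proof}

\para{Pushing Down}
After finding all exits, we update the chains in three steps.
\begin{enumerate}
\item Cut the chains of color $c'$ just below every exit that is not already a bottom. Both
pieces keep the old weight.
\item Let $Q$ be the union of the paths from the endpoints in $Z$ up to, but excluding, their
exits. Each old chain of color $c$ meets $Q$ in a lower segment, possibly empty, which one cut
produces. Concatenate these segments wherever there would be a break. Install the results in
color $c'$ with weight zero.
\item Take the old chains of color $c$ that lie above an endpoint outside $Z$. Concatenate them
wherever there would be a break. Compute their weights by exact subtree sums, and install them
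in place of the old chains of color $c$.
\end{enumerate}

The moved endpoints are uncounted, so no existing weight of color $c'$ has to change. Every
exit other than $X$ now has at least two children in $T_{c'}$. Hence no break is created, and
all $\beta$ breaks of color $c$ in the subtree disappear.

By~\eqref{eq:chains}, there are $O(z+\beta)$ cuts, concatenations and local tree updates at big
nodes and vertices. There are also $O(z\lambda)$ single-entry updates at other small nodes. The
work is $O((z+\beta+1)\lambda^2)$. Chains of one color are disjoint, so in each step we process
them in parallel. One chain needs at most $L$ cuts or concatenations. The local tree updates
form one batch. The depth is therefore $O(L\lambda^2)$.

It remains to pay for the term $\beta$ in \op{Scan} and \op{PushDown}. By the hypothesis of
Lemma~\ref{lem:ops}, a break is visited $O(1)$ times and is gone by the end of the stage.
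Breaks at nodes that are not fresh pay with their credits. Each color is scanned in only one
stage, so the breaks at fresh nodes cost $O(kL\lambda^2)$ in the whole pass. This proves (a)
and (c).

\para{Space}
Shortcuts take $O(L\lambda)$ words per big node, which is $O(n)$ in total. Local trees take
$O(1)$ words per child, apart from dense vectors. An endpoint contributes an entry to
$O(\lambda)$ small nodes, and each of these contributes to $O(\lambda)$ nodes of a block. A big
node accounts for $O(L\lambda)$ entries. So all vectors together have $O(m\lambda^2+n)$
entries. A dense vector has $\Omega(L/\lambda)$ entries and takes $O(\lambda)$ words. The dense
vectors thus take $O((m\lambda^2+n)\lambda^2/L)=O(n+m)$ words. This completes the proof of
Lemma~\ref{lem:ops}. \qed

\subsection{Splitting a Cluster}

We now prove Lemma~\ref{lem:parts}. In this subsection, an \emph{arc} is an endpoint of a tree
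edge of $P$ of level $i$.

\para{Tours}
Each child of $P$ has a cyclic list of its arcs, ordered by the time at which they were
entered. Arcs point to their list, and the list points to its child. Timestamps are renumbered
whenever they exceed $n^3$, at negligible cost.

The \emph{successor} of an arc is the arc that follows its mate in the mate's list. The cycles
of this permutation are the Euler tours of the trees that have edges. We use one standard fact:
if a subtree inherits the cyclic orders of a tree, its tour is a cyclic subsequence of the tour
of the tree.

Each arc is \emph{marked} independently with probability $\rho=L^{-2}$ when it is entered. We
cut each tour just before its marked arcs, and store the resulting \emph{stretches} as
sequences. A tour with no marks is one cyclic stretch. Whp, every stretch has length $O(L^3)$.
The marked arcs of each tour form a further cyclic sequence, its \emph{upper list}.

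Suppose that $r$ successors change. Updating the stretches takes $O(r\lambda)$ work. From the
two ends of each affected stretch, we see which links of the upper lists have changed. Each
changed link takes $O(L)$ work.

At the end of a stage, we enter every pushed or new tree edge in the cluster where it now
belongs. The children that contain its endpoints are reported by \op{PushDown}; for a new tree
edge that is not pushed, we find them by parent pointers. The tree already stored in that
cluster is a subtree of the new tree. So upper links change only next to new marked arcs, and
the expected work is $O(\lambda)$ per edge.

\para{Dividing the Lists}
Remove the deleted arcs. The list of each old child must then be divided among its family. We
interleave scans of the tree color on all members, following Even and Shiloach~\cite{ES}.

By Lemma~\ref{lem:local}(b), each scan can estimate within a constant factor how many chains it
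will have reached after its next round. In each step, pause one unfinished scan with the
largest estimate, and advance all the others by one round. Stop when at most one scan is
unfinished. Of any two unfinished scans, at least one advances in each step. So there are
$O(L)$ steps, each of depth $O(\lambda)$.

At most one member of the family lies in the heavy part. Whenever its scan advances, the scan
of a member of a light part has an estimate at least as large. Its work is therefore within a
constant factor of a complete scan of that member. Scans in light parts are followed by
\op{PushDown}, so Lemma~\ref{lem:ops} bounds the total by $O((k_P+t_P)\lambda^2)$.

We need a second bound of the same kind, on the number of arcs found. To get it, count each
endpoint reached as $\lambda$ chains in the estimates. A complete scan with $z$ endpoints and
$\beta$ breaks then still has total $O(z\lambda+\beta)$. So the scan in the heavy part finds
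$O(z+\beta)$ arcs, where $z$ and $\beta$ refer to a member of a light part. As before, the
breaks pay for their share.

The unfinished member, or any member if all have finished, keeps the old list. We splice the
arcs of the other members out of it by list ranking, and sort them by timestamp into new lists.
Each deleted or moved arc changes $O(1)$ successors. Sorting and updating the stretches thus
take $O(\lambda)$ work per such arc, which is within the bound.

\para{Listing the Light Parts}
Every part is a copy of a subtree of the old tree, with inherited cyclic orders. So the tour of
the heavy part is a subsequence of the old tour. An upper link therefore changes only if one of
its two arcs was deleted or lies in a light part. These changes take $O(\rho L(k_P+t_P))$
expected work.

We find the unmarked tours by querying one arc of each fresh child. If there are several marked
tours, each of them has a changed upper link. From these links we find the marked tours and
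their numbers of marks. We \emph{skip} the tour with the most marks, or the longest tour if
there are no marks. We list all other tours, and the fresh children that have no arcs. This
gives the sizes of their parts, and the size of the skipped part follows by subtraction. If the
skipped part is light, we list it too.

The only cost not yet bounded is that of listing the heavy tour. Let it have $h$ arcs and $H$
marks, and let the light tours have $t=2t_P$ arcs and $R$ marks in total. The heavy tour is
listed only if $h\le t$, or if $R\ge1$ and $H\le R$. Since $H$ is binomial,
$\mathbb E[1/(H+1)]\le 1/(\rho(h+1))$. Hence, for $r\ge1$,
\[
h\Pr[H\le r]\le h(r+1)\,\mathbb E[1/(H+1)]\le 2r/\rho .
\]
The variables $H$ and $R$ are independent. So the expected cost is
$O(t+\mathbb E[R]/\rho)=O(t_P)$.

This analysis requires the parts to be independent of the marks. To ensure this, the stretches
and upper lists use their own memory and random bits. We return only the light parts, with each
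part sorted by node identifier and the parts sorted by their first node. The rest of the
algorithm then receives no information about these bits. The same argument covers the random
choices inside the sequences. \qed

\section{Analysis of Batch Updates}\label{app:analysis}

\subsection{The Replacement Search}

\begin{proof}[Proof of Lemma~\ref{lem:search}]
\emph{Counting tests.}
The edges returned in Step~2 connect the parts into classes. Each class contains at most one
set that is a live team or the core. Suppose that the graph of a round has a component with
$t\ge2$ nodes. This component has at most $t\le2(t-1)$ successful tests, and it reduces the
number of classes by $t-1$. The total reduction is at most $\mu$, so at most $2\mu$ tests
succeed.

A team with an escaping endpoint contains a part that shares its component of $G_i$ with
another part. There are at most $2\mu$ such parts, and retired teams are disjoint. So at most
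$4\mu$ tests are run on teams with an escaping endpoint. Call these tests \emph{relevant}.

By induction, the class of a team that is live after $t$ rounds has at least $2^t$ parts. Hence
at most $\mu/(2^\lambda-1)\le\mu/L$ teams draw samples in Step~3. Call them \emph{survivors}.

\smallskip\emph{Counting samples.}
Condition on the history before a test, and let $q$ be the probability that one sample escapes.
For a large enough constant $a$, the following hold by Chernoff bounds.
\begin{itemize}
\item If $q\ge0.2$, then (T2) finds no escaping endpoint with probability at most $L^{-2}$.
\item If $q\le0.2$, then (T4) returns an edge with probability at most $n^{-2}$.
\item If $q\ge0.3$, then (T4) fails with probability at most $n^{-2}$.
\end{itemize}
So a relevant test succeeds in (T4) with probability at most $L^{-2}$. The successful tests
therefore draw $O(\mu\lambda)$ samples in expectation. By (T1) and (T3), a failed test on a
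team with $x_A$ counted endpoints draws $O(\lambda x_A/L)$ samples, and this team is later
scanned. Step~3 draws $O(\mu)$ samples. This proves the second claim.

\smallskip\emph{Few counted endpoints are bad.}
Call a scanned endpoint \emph{bad} in either of two cases:
\begin{itemize}
\item it lies in a retired team and was escaping when that team failed its test, or
\item it lies in a final team and its mate lies in a different, large final team.
\end{itemize}
Let $A$ be a retired team or a survivor outside the core. Let $x_A$ be its number of counted
endpoints, and let $e_A$ be the number of these that are bad. Put
\[
\xi=\sum_A\max\{0,\;e_A-x_A/3\}.
\]
We show that $\mathbb E[\xi]=O(\mu L)$.

A retired team contributes only if its last test was relevant and had $q\ge0.3$. If the test
ends in (T1), the contribution is $O(L)$. If it ends in (T3), the contribution is $O(L^2)$, and
this has probability at most $L^{-2}$. If it ends in (T4), the contribution is at most $n^2$,
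and this has probability at most $n^{-2}$. So each of the at most $4\mu$ relevant tests
contributes $O(L)$ in expectation.

Now let $A$ be a survivor, and fix the samples of all other survivors in Step~3. They define a
graph $\Gamma$ on the survivors and the core. Since $|P|\le2^i$, at most seven components of
$\Gamma$ have more than $2^{i-3}$ vertices. A large final team that does not contain $A$ is one
of these components, and no sample of $A$ ends in it.

Suppose that one of the seven components contains the mates of at least $x_A/32$ counted
endpoints of $A$. Then all $aL$ samples of $A$ miss it with probability at most $n^{-2}$. So
$e_A\le7x_A/32<x_A/3$, except with probability $7n^{-2}$. Each survivor thus contributes $O(1)$
in expectation, and $\mathbb E[\xi]=O(\mu L)$.

\smallskip\emph{Paying for the scan.}
Every edge with a scanned endpoint is of one of three kinds.
\begin{enumerate}
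\item It lies inside one retired team or one final team. Then it is pushed by rule~(ii).
\item It joins two final teams, neither of them large. Then it lies inside one of the
$\binom82=28$ pairs of bins. So rule~(iii) pushes at least $1/28$ as many edges as there are of
this kind.
\item It joins two different teams, at least one of them retired or large. Then it has a bad
endpoint, as we now check. If a retired team is involved, take the endpoint in the team that
retired first, breaking ties arbitrarily. Otherwise, if the core is involved, take the endpoint
outside it. In the remaining case both endpoints are scanned, and we take one whose mate is in
a large team.
\end{enumerate}
There are at most $29p$ edges of the first two kinds. There are at most $x/3+\xi+u$ bad
endpoints. Each edge has at most two scanned endpoints, so
\[
x+u\le 2\,(29p+x/3+\xi+u),\qquad\text{and hence}\qquad x\le174p+3u+6\xi .
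\]
Taking expectations proves the first claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\para{Correctness}
We show by induction that after stage $i$ of a deletion, both invariants hold for all levels up
to $i$, and the nodes of these levels are the correct clusters. At the start of the stage, the
children of $P$ are then the components of $G_{i-1}$ in $P$.

Every group is light. Indeed, a group in a light component is that whole component. Any other
group lies in a light part, a retired team, a final team other than the core, or the two chosen
bins. So \op{Merge} gives the group a level $j<i$. Its members have level at most $j$, so they
were components of $G_t$ for $j\le t<i$. After the push, the group is one component of each of
these graphs. Its size is in $(2^{j-1},2^j]$, and $F\cap G_j$ spans it.

The edges that remain at level $i$ lie in the heavy component, which $F\cap G_i$ spans. New
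tree edges form a forest on the parts. The tree edges of level greater than $i$ form a forest
on the old components of $G_i$. So $F$ remains acyclic, and the induction is complete. This
argument does not depend on the outcome of any sample, so all answers are correct.

\para{Work}
Consider the potential
\[
\Phi=3\sum_{e\in G}\operatorname{level}(e)+(\text{number of uncounted endpoints}).
\]
An insertion raises $\Phi$ by $O(L)$, and changing the type of an edge raises it by at most
$2$. A push lowers it by at least $1$. So does an uncounted endpoint that is scanned in Step~4
and not pushed. Over $K$ updates there are therefore $O(KL)$ pushes, and Step~4 scans $O(KL)$
uncounted endpoints. That is, the sum of $t_P+p+u$ over all stages and clusters is $O(KL)$.

A batch of $k$ deletions creates at most $k$ tree edges, because a spanning forest cannot gain
edges under deletions. So the values of $\mu$ in this batch sum to at most $k$. The values of
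$k_P$ sum to at most $2k$ in each stage. By Lemmas~\ref{lem:ops}, \ref{lem:parts}
and~\ref{lem:search}, the expected work at $P$ is
\[
O\big(\lambda^2\,(k_P+t_P+\mathbb E[p+u]+\mu L)\big).
\]
This includes the bookkeeping for teams, which is linear in the number of parts in each of the
$\lambda+1$ rounds. It also includes $O(L)$ work to locate the ends of each new tree edge.
Insertions and the second pass of a deletion take $O(L\lambda^2)$ work per edge. The total is
$O(KL\lambda^2)$.

The samples in each stage use new random bits, and the marks are independent of $F$. The bound
therefore holds when the updates depend on $F$.

\para{Depth}
A batch uses at most two passes. Each pass opens $O(L)$ levels and runs $O(L)$ stages. A stage
has $\lambda+1$ sampling rounds of depth $O(L\lambda)$, and $O(1)$ further steps of depth
$O(L\lambda^2)$. The depth of a batch is thus $O(L^2\lambda^2)$ whp.

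\para{Space}
By Lemmas~\ref{lem:ops} and~\ref{lem:parts}, the structure takes $O(n+m)$ words whp. A
dictionary of edges takes $O(m)$ more. Temporary data takes $O(1)$ words per small node and
$O(L\lambda)$ words per big node. Each round draws $O(n+m)$ samples, by (T1), (T3) and the
bound on the number of survivors. So the working space is linear as well. \qed

\end{document}
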